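\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\bd}{\partial}
\newcommand{\htop}{h_{\mathrm{top}}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\CAT}{CAT}
\DeclareMathOperator{\emap}{E}

\title[Maximal entropy for rank one CAT(0) spaces]{A short proof of uniqueness of the measure of maximal entropy for compact rank one locally CAT(0) spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ricks showed that on a compact, geodesically complete, locally CAT(0) space with a rank one axis, the Bowen-Margulis measure is the only measure of maximal entropy for the geodesic flow, and that this entropy is the critical exponent.
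We give a short proof.
It computes entropy from a cocycle with values in the fundamental group, and uses neither entropy expansiveness nor dimension theory.
Ergodicity is obtained along the way.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a proper, geodesically complete $\CAT(0)$ space with more than one point, and $\G$ is a group of isometries acting freely, properly discontinuously and cocompactly on $X$.
We write $SX$ for the space of geodesics of $X$ and $\delta$ for the critical exponent of the Poincar\'e series of $\G$.
Our purpose is to give a short proof of the following two theorems of Ricks \cite{ricks21}.

\begin{maintheorem}\label{main A}
The topological entropy of the geodesic flow on $\G \backslash SX$ is $\delta$.
\end{maintheorem}

\begin{maintheorem}\label{main B}
Suppose that $X$ has a rank one axis and is not isometric to $\R$.
Then exactly one Borel probability measure on $\G \backslash SX$ is invariant under the geodesic flow and has maximal entropy, namely the normalized Bowen-Margulis measure.
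\end{maintheorem}

The line is excluded in \cite{ricks21} as well. It has to be, since $\G \backslash S\R$ consists of two periodic orbits.

For Riemannian manifolds these theorems are due to Manning \cite{manning} and Knieper \cite{knieper}.
Burns, Climenhaga, Fisher and Thompson \cite{bcft} reproved Knieper's theorem by nonuniform specification, and Liu and Liu \cite{liuliu} extended it to noncompact manifolds.
The only earlier proof we know in the $\CAT(0)$ setting is that of \cite{ricks21}, which follows Knieper's.
It shows that $\G \backslash SX$ is finite dimensional and that the flow is entropy expansive, in order to apply a theorem of Bowen.
It then bounds the Bowen-Margulis measure from below on a family of covers, compares these covers with fine partitions, approximates a singular set by their members, and appeals to ergodicity.

Two changes let us omit these steps.
First, we record only the element $c_n \in \G$ that a geodesic has reached at time $n$.
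Convexity shows that nothing is lost: the entropy of any invariant measure is $\inf_n \frac1n H(c_n)$ (Proposition~\ref{formula}).
Second, we compare measures on the boundary $\bd X$ instead of on $\G \backslash SX$.
The inequality $H(c_n) \ge n\delta$ forces the distribution of the forward endpoint to be absolutely continuous with respect to the Patterson-Sullivan measure (Proposition~\ref{ac}).
By Hopf's argument, at most one flow-invariant probability measure has this property.
No result of \cite{ricks21} is used.
Apart from textbook facts, we need only the background stated in Section~\ref{review}, on which \cite{ricks21} also relies.

Several ingredients are borrowed.
The shadow estimate goes back to Sullivan \cite{sullivan}, and to Knieper in rank one.
Splitting an entropy sum into two parts, as in Proposition~\ref{ac}, is the device used in \cite{knieper,ricks21} and earlier by Bowen \cite{bowen}.
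Hopf's argument \cite{hopf} was adapted to rank one in \cite{knieper,ricks17}.
The cocycle $c_n$ is standard (see for instance \cite{np}), and Liu and Liu also bound entropy by counting deck transformations.
Our overall scheme is analogous to the proof that a random walk on a hyperbolic group with extremal entropy has absolutely continuous harmonic measure \cite{bhm}.
For the relation between invariant measures and measures at infinity in negative curvature, see Kaimanovich \cite{kaimanovich}.

\section{Entropy of the geodesic flow}

\subsection{The space of geodesics}

The elements of $SX$ are the isometric embeddings $v \colon \R \to X$.
The $\G$-invariant metric
\[ d(v,w) = \sup_{t \in \R} e^{-|t|} d(v(t),w(t)) \]
induces the compact-open topology, and $Y = \G \backslash SX$ is compact in the quotient metric.
The geodesic flow $(g^t v)(s) = v(s+t)$ induces a flow $\phi^t$ on $Y$.
The entropy of this flow, topological or measure-theoretic, is by definition that of $\phi = \phi^1$.

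Since $X$ is $\CAT(0)$, the function $t \mapsto d(v(t),w(t))$ is convex for any two geodesic segments, rays or lines.
In particular it is nonincreasing if it stays bounded as $t \to +\infty$.

\begin{lemma}\label{window}
Given $\epsilon > 0$, there is an integer $L \ge 1$ such that $d(v,w) \le \epsilon$ whenever $v,w \in SX$ satisfy $d(v(t),w(t)) \le \epsilon$ for $|t| \le L$.
\end{lemma}

\begin{proof}
Such geodesics satisfy $d(v(t),w(t)) \le \epsilon + 2|t|$ for all $t$.
Take $L$ so large that $e^{-t}(\epsilon + 2t) \le \epsilon$ for $t \ge L$.
\end{proof}

\subsection{A cocycle}

Fix $o \in X$ and a bounded Borel set $F \subset X$ that meets each $\G$-orbit exactly once.
Choose $D \ge 1$ such that $F$ lies in the closed ball of radius $D$ about $o$.
\emph{We represent each point of $Y$ by its unique lift $v \in SX$ with $v(0) \in F$.}
For $n \ge 1$, define a Borel map $c_n \colon Y \to \G$ by
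\[ v(n) \in c_n(v) F. \]
Then $\phi^n v$ is represented by $c_n(v)^{-1} g^n v$, and therefore
\begin{equation}\label{cocycle}
c_{n+k}(v) = c_n(v)\, c_k(\phi^n v).
\end{equation}
The values of $c_n$ lie in the finite set
\[ \G_n = \{ \g \in \G : |d(o,\g o) - n| \le 2D \}. \]
Each $\g$ belongs to at least one and at most $4D+1$ of these sets.
So the Poincar\'e series $\sum_\g e^{-s d(o,\g o)}$ converges exactly when $\sum_n e^{-sn} \#\G_n$ does, and
\begin{equation}\label{growth}
\delta = \limsup_{n \to \infty} \frac1n \log \#\G_n .
\end{equation}
We also write $N(r) = \#\{\g \in \G : d(o,\g o) \le r\}$.

\subsection{Measure-theoretic entropy}

Let $\nu$ be a $\phi$-invariant Borel probability measure on $Y$.
For a Borel map $a$ on $Y$ with finitely many values, put $H_\nu(a) = -\sum_i \nu(a = i) \log \nu(a = i)$.
Then
\[ h_\nu(\phi) = \sup_a \lim_{n \to \infty} \frac1n H_\nu(a, a \circ \phi, \dots, a \circ \phi^{n-1}). \]
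Recall from \cite[Chapter 4]{walters} that $H_\nu(a)$ is at most the logarithm of the number of values of $a$, and that $H_\nu(a) \le \sum_j H_\nu(a_j)$ if $a$ is a function of $a_1, \dots, a_k$.

\begin{proposition}\label{formula}
Every $\phi$-invariant Borel probability measure $\nu$ on $Y$ satisfies
\[ h_\nu(\phi) = \lim_{n \to \infty} \frac1n H_\nu(c_n) = \inf_{n \ge 1} \frac1n H_\nu(c_n). \]
\end{proposition}

\begin{proof}
By \eqref{cocycle} the sequence $H_\nu(c_n)$ is subadditive, so the limit exists and equals the infimum.
Call it $\ell$.
Also by \eqref{cocycle}, $c_n$ is a function of $c_1, c_1 \circ \phi, \dots, c_1 \circ \phi^{n-1}$, so $\ell \le h_\nu(\phi)$.

For the reverse inequality we approximate by compact sets, as in Misiurewicz's proof of the variational principle \cite[Theorem 8.6]{walters}.
Let $a \colon Y \to \{1, \dots, k\}$ be Borel and let $\theta > 0$.
Choose compact sets $K_i \subseteq a^{-1}(i)$, and let $a'$ equal $0$ on $\bigcup_i K_i$ and $a$ elsewhere.
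By inner regularity we can arrange that $H_\nu(a') < \theta$.
Take $\epsilon > 0$ smaller than the distance between any two of the $K_i$.
Then two points of $Y$ that are within $\epsilon$ and have the same value of $a'$ have the same value of $a$.

Partition $F$ into finitely many Borel sets of diameter at most $\epsilon$, and let $q(v)$ be the set containing $v(0)$.
Let $L$ be given by Lemma~\ref{window}, and let $n \ge 2L$.
Suppose that the three maps $c_n$, $q$ and $q \circ \phi^n$ agree at $v$ and $w$.
Then $d(v(t),w(t)) \le \epsilon$ at $t = 0$ and at $t = n$, hence on all of $[0,n]$ by convexity.
So $d(\phi^j v, \phi^j w) \le \epsilon$ for $L \le j \le n-L$.
For these $j$, it follows that $a \circ \phi^j$ is a function of the three maps and $a' \circ \phi^j$.
Thus
\[ H_\nu(a \circ \phi^L, \dots, a \circ \phi^{n-L}) \le H_\nu(c_n) + 2H_\nu(q) + n\theta. \]
By invariance, the left side equals $H_\nu(a, \dots, a \circ \phi^{n-2L})$.
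Divide by $n$ and let $n \to \infty$.
As $a$ and $\theta$ were arbitrary, $h_\nu(\phi) \le \ell$.
\end{proof}

\subsection{Topological entropy}

\begin{proof}[Proof of Theorem~\ref{main A}]
Since $H_\nu(c_n) \le \log \#\G_n$, Proposition~\ref{formula} and \eqref{growth} give $h_\nu(\phi) \le \delta$ for every $\phi$-invariant $\nu$.
So $\htop(\phi) \le \delta$ by the variational principle.

The other inequality is Manning's argument \cite{manning}.
As the action is free, properly discontinuous and cocompact, there is $\rho > 0$ with $d(x, \g x) \ge 2\rho$ for all $x \in X$ and $\g \ne 1$.
Choose at least $\#\G_n / N(4D+\rho)$ elements $\g \in \G_n$ such that the points $\g o$ are pairwise more than $4D + \rho$ apart.
For each one, extend the segment from $o$ to $\g o$ to a geodesic $v_\g$ with $v_\g(0) = o$.
Then $d(v_\g(n), \g o) \le 2D$.

Any two of these geodesics agree at time $0$ and are more than $\rho$ apart at time $n$.
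So they are exactly $\rho$ apart at some time $t \in [0,n]$, and at that time their images in $\G \backslash X$ are also $\rho$ apart.
Hence their $\phi$-orbits in $Y$ are at least $\rho/e$ apart at time $\lfloor t \rfloor$.
We have found an $(n+1, \rho/3)$-separated subset of $Y$ with at least $\#\G_n / N(4D+\rho)$ elements, and \eqref{growth} gives $\htop(\phi) \ge \delta$.
\end{proof}

\section{Review of Bowen-Margulis measures}\label{review}

STANDING HYPOTHESIS:
From here on, $X$ has a rank one axis and is not isometric to $\R$.

\subsection{Rank one geodesics}

Let $\bd X$ be the visual boundary and $\overline X = X \cup \bd X$.
The endpoints of $v \in SX$ are denoted $v^-$ and $v^+$, and $\emap(v) = (v^-,v^+)$.
A geodesic $v$ has \emph{rank one} if, for some $r > 0$, it bounds no flat strip of width $r$.
It has \emph{zero width} if the only geodesics with the same endpoints are the $g^t v$.
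It is an \emph{axis} if some element of $\G$ translates along it.%
\footnote{Allowing arbitrary isometries of $X$ here gives the same class of spaces.
An endpoint of a rank one axis is at infinite Tits distance from all other boundary points by \cite[Lemma III.3.3]{ballmann}, and then \cite[Proposition 3.6]{ricks17} gives a rank one axis for an element of $\G$.}

We use two geometric facts.
The first is \cite[Lemma III.3.1]{ballmann}, applied to a rank one axis, and the second is \cite[Proposition 3.6]{ricks17}.

\begin{enumerate}
\item[(G1)] There are open sets $U, V \subset \overline X$, both meeting $\bd X$, and a ball in $X$ with the following property.
Each point of $U$ is joined to each point of $V$ by a geodesic segment, ray or line, and every such geodesic meets the ball.
\item[(G2)] The action of $\G$ on $\bd X$ is minimal.
Equivalently, the translates of any nonempty open subset of $\bd X$ cover $\bd X$.
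\end{enumerate}

\subsection{Measures}

For $\xi \in \bd X$, let $r_\xi$ be the ray from $o$ to $\xi$, and put
\[ b_\xi(x,y) = \lim_{t \to \infty} \big[ d(x, r_\xi(t)) - d(y, r_\xi(t)) \big]. \]
This function is $1$-Lipschitz in $x$ and in $y$.
The \emph{Patterson-Sullivan measures} \cite[Section 2]{ricks17} are nonzero finite Borel measures $\mu_x$ on $\bd X$, indexed by $x \in X$, with
\[ \g_* \mu_x = \mu_{\g x} \qquad \text{and} \qquad \frac{d\mu_x}{d\mu_y}(\xi) = e^{-\delta b_\xi(x,y)}. \]
We write $\mu = \mu_o$, scale it to be a probability measure, and regard it also as a measure on $\overline X$.
The action of $\G$ preserves $\mu$-null sets, so by (G2) every open set meeting $\bd X$ has positive measure.

The definition of the Bowen-Margulis measure rests on the following fact \cite[Theorems 2 and 5]{ricks17}.

\begin{enumerate}
\item[(G3)] For $(\mu \times \mu)$-almost every $(\xi,\eta) \in \emap(SX)$, there is a zero-width geodesic $v_{\xi,\eta}$ from $\xi$ to $\eta$.
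\end{enumerate}

Put $\beta(\xi,\eta) = b_\xi(x,o) + b_\eta(x,o)$, where $x$ is any point on $v_{\xi,\eta}$, and let $\lambda$ be Lebesgue measure on $\R$.
The \emph{Bowen-Margulis measure} on $SX$ is
\begin{equation}\label{BM}
m(A) = \int_{\emap(SX)} \lambda\{ t : g^t v_{\xi,\eta} \in A \}\, e^{-\delta \beta(\xi,\eta)} \, d\mu(\xi)\, d\mu(\eta).
\end{equation}
It is invariant under $\G$ and the flow.
Its restriction to $\{v : v(0) \in F\}$, normalized to have mass one, is a flow-invariant probability measure $m_\G$ on $Y$.

For any Borel probability measure $\nu$ on $Y$, let $\nu^+$ be the distribution of the forward endpoint:
\[ \nu^+(B) = \nu\{ v \in Y : v^+ \in B \} \qquad \text{for Borel } B \subseteq \bd X. \]
A geodesic that meets $F$ spends time at most $2D$ there and has $|\beta| \le 2D$.
So \eqref{BM} gives a constant $C_0$ with
\begin{equation}\label{marginal}
m_\G^+ \le C_0\, \mu.
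\end{equation}

\section{Shadows}

For $\g \in \G_n$, define the closed set
\[ S_n(\g) = \{ \xi \in \bd X : d(r_\xi(n), \g o) \le R \}, \]
where the constant $R \ge 2D$ is fixed by the next lemma.
If $v \in Y$, then $d(r_{v^+}(n), v(n)) \le d(o, v(0)) \le D$ by convexity, and $d(v(n), c_n(v) o) \le D$.
Hence
\begin{equation}\label{in shadow}
v^+ \in S_n(c_n(v)).
\end{equation}

\begin{lemma}[cf.~Proposition 2.3 of \cite{knieper}]\label{shadow}
There are $R \ge 2D$ and $C \ge 1$ such that, for all $n \ge 1$ and $\g \in \G_n$,
\[ C^{-1} e^{-\delta n} \le \mu(S_n(\g)) \le C e^{-\delta n}. \]
\end{lemma}

\begin{proof}
By (G2), finitely many translates $\alpha_1 U, \dots, \alpha_k U$ cover $\bd X$.
They cover all of $\overline X$ except a compact subset of $X$.
Put $V_i = \alpha_i V \cap \bd X$.
By (G1) there is $R_0$ such that for each $x \in X$, and some $i$ depending on $x$, all rays from $x$ to $V_i$ pass within $R_0$ of $o$.
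(If $x$ is in the exceptional compact set, then $x$ itself is close to $o$ and any $i$ will do.)

Apply this to $x = \g^{-1} o$ and translate by $\g$.
For $\xi \in \g V_i$ we obtain $t$ with $d(r_\xi(t), \g o) \le R_0$, and then $|t - n| \le R_0 + 2D$.
So $\g V_i \subseteq S_n(\g)$ if we set $R = 2R_0 + 2D$.
Consequently
\[ 0 < \min_i \mu(V_i) \le \mu_{\g o}(S_n(\g)) \le 1. \]
Since $b_\xi(o, r_\xi(n)) = n$, we have $|b_\xi(o, \g o) - n| \le R$ on $S_n(\g)$.
On this set, therefore, $d\mu / d\mu_{\g o}$ is within a factor $e^{\delta R}$ of $e^{-\delta n}$.
\end{proof}

\begin{lemma}\label{count}
Let $K \subseteq \bd X$ be closed, and let $\G_n(K)$ be the set of $\g \in \G_n$ such that $S_n(\g)$ meets $K$.
Then
\[ \limsup_{n \to \infty} e^{-\delta n} \#\G_n(K) \le C N(2R)\, \mu(K). \]
\end{lemma}

\begin{proof}
Consider the closed sets
\[ K_n = \{ \xi \in \bd X : d(r_\xi(n), r_\eta(n)) \le 2R \text{ for some } \eta \in K \}. \]
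For such $\xi$ and $\eta$, convexity gives $d(r_\xi(t), r_\eta(t)) \le 2Rt/n$ on $[0,n]$.
So the $K_n$ decrease, and their intersection is $K$.
Thus $\mu(K_n) \to \mu(K)$.

If $\g \in \G_n(K)$, then $S_n(\g) \subseteq K_n$.
No point lies in $S_n(\g)$ for more than $N(2R)$ elements $\g$.
Summing the lower bound of Lemma~\ref{shadow} gives $C^{-1} e^{-\delta n} \#\G_n(K) \le N(2R)\, \mu(K_n)$.
\end{proof}

\section{Maximal entropy}

\begin{theorem}\label{existence}
We have $h_{m_\G}(\phi) = \htop(\phi) = \delta$.
\end{theorem}

\begin{proof}
By \eqref{in shadow}, \eqref{marginal} and Lemma~\ref{shadow}, each $\g \in \G_n$ satisfies
\[ m_\G(c_n = \g) \le m_\G^+(S_n(\g)) \le C_0 C e^{-\delta n}. \]
So $H_{m_\G}(c_n) \ge \delta n - \log(C_0 C)$, and $h_{m_\G}(\phi) \ge \delta$ by Proposition~\ref{formula}.
Now apply Theorem~\ref{main A} and the variational principle.
\end{proof}

\begin{proposition}\label{ac}
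If $\nu$ is a $\phi$-invariant Borel probability measure on $Y$ with $h_\nu(\phi) = \delta$, then $\nu^+ \ll \mu$.
\end{proposition}

\begin{proof}
Otherwise, by inner regularity, some compact $K \subset \bd X$ has $\mu(K) = 0$ and $p := \nu^+(K) > 0$.
On the event $\{v^+ \in K\}$, the values of $c_n$ lie in $\G_n(K)$ by \eqref{in shadow}.
Conditioning on whether this event occurs gives
\[ H_\nu(c_n) \le \log 2 + p \log \#\G_n(K) + (1-p) \log \#\G_n. \]
But $H_\nu(c_n) \ge \delta n$ for every $n$, by Proposition~\ref{formula}.
Hence
\[ 0 \le \log 2 + p \log\big( e^{-\delta n} \#\G_n(K) \big) + (1-p) \log\big( e^{-\delta n} \#\G_n \big). \]
By Lemma~\ref{count} the middle term tends to $-\infty$.
The last term is bounded above by the same lemma, since $\G_n = \G_n(\bd X)$.
This is a contradiction.
\end{proof}

\section{Uniqueness}

It remains to see that $m_\G$ is the only flow-invariant probability measure $\nu$ with $\nu^+ \ll \mu$.
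This is Hopf's argument, which we give in full.

\begin{lemma}[cf.~Section 4 of \cite{knieper}]\label{asymptotic}
Let $v \in SX$ have zero width and forward recurrent image in $Y$.
If $w \in SX$ and $w^+ = v^+$, then there is $s \in \R$ such that $d(g^t v, g^{t+s} w) \to 0$ as $t \to +\infty$.
\end{lemma}

\begin{proof}
Choose $t_k \to +\infty$ and $\g_k \in \G$ with $\g_k g^{t_k} v \to v$.
By convexity, the geodesics $\g_k g^{t_k} v$ and $\g_k g^{t_k} w$ are within $d(v(0),w(0))$ of each other at all times $t \ge -t_k$.
By the Arzel\`a-Ascoli theorem, after passing to a subsequence, $\g_k g^{t_k} w$ converges to a geodesic at bounded distance from $v$.
Since $v$ has zero width, this limit is $g^{-s} v$ for some $s$.
Then $\g_k g^{t_k + s} w \to v$, so $d(v(t_k), w(t_k + s)) \to 0$.
The function $t \mapsto d(v(t), w(t+s))$ is nonincreasing, so it tends to $0$.
Apply Lemma~\ref{window}.
\end{proof}

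Let $f \colon Y \to \R$ be continuous.
View it as a $\G$-invariant, uniformly continuous function on $SX$, and write
\[ f^\pm(v) = \lim_{T \to \infty} \frac1T \int_0^T f(g^{\pm t} v) \, dt \]
when the limit exists.

\begin{proposition}\label{hopf}
There are a number $\bar f$ and a Borel set $B \subseteq \bd X$ with $\mu(B) = 1$ such that $f^+(w) = \bar f$ for every $w \in SX$ with $w^+ \in B$.
\end{proposition}

\begin{proof}
Let $G$ be the set of zero-width geodesics $v$ whose image in $Y$ is recurrent in both time directions, and for which $f^+(v)$ and $f^-(v)$ exist and agree.
By Lemma~\ref{asymptotic} and its time reversal, for $v \in G$ and $w \in SX$,
\begin{equation}\label{transfer}
w^+ = v^+ \implies f^+(w) = f^+(v), \qquad w^- = v^- \implies f^-(w) = f^-(v).
\end{equation}

The set $G$ is invariant under $\G$ and the flow.
It has full $m$-measure by the theorems of Poincar\'e and Birkhoff for $m_\G$.
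So by \eqref{BM} and (G1), $(\mu \times \mu)$-almost every pair in $U \times V$ is joined by a geodesic of $G$.
Since $\mu(U) > 0$, Fubini's theorem gives a point $\xi \in U \cap \bd X$ and a Borel set $V' \subseteq V \cap \bd X$ with $\mu(V') = \mu(V)$, such that each $\eta \in V'$ is the forward endpoint of some $v_\eta \in G$ with $v_\eta^- = \xi$.

By \eqref{transfer}, the numbers $f^+(v_\eta) = f^-(v_\eta)$ all have the same value $\bar f$.
By \eqref{transfer} again, $f^+(w) = \bar f$ whenever $w^+ \in V'$.
As $f$ is $\G$-invariant, the same holds whenever $w^+ \in B := \G V'$.
Finally, $\mu(B) = 1$ because the translates of $V$ cover $\bd X$ and $\G$ preserves null sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main B}]
By Theorem~\ref{existence}, $m_\G$ has maximal entropy.
Let $\nu$ be any flow-invariant Borel probability measure of maximal entropy, and let $f \colon Y \to \R$ be continuous.
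By Propositions~\ref{ac} and~\ref{hopf}, $f^+ = \bar f$ holds $\nu$-almost everywhere.
Invariance and dominated convergence give $\int f \, d\nu = \bar f$.
This applies to $m_\G$ too, so $\int f \, d\nu = \int f \, dm_\G$ for every continuous $f$.
Therefore $\nu = m_\G$.
\end{proof}

\begin{remark}
Since each $f^+$ is $m_\G$-almost everywhere constant, the proof also shows that $m_\G$ is ergodic for the flow.

If $\nu$ has entropy $\delta$ but is assumed invariant only under $\phi$, the same argument gives $\int_0^1 \phi^t_* \nu \, dt = m_\G$.
When $m_\G$ is ergodic for $\phi$, it is extremal among $\phi$-invariant probability measures, and so $\nu = m_\G$.
Some such condition is needed for the time-one map: if $\G \backslash X$ is a graph with edges of length one, the flow is a suspension with roof $1$, and $\phi$ has a circle of ergodic measures of maximal entropy.
\end{remark}

\end{document}
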